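\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Damped wave system with mixed nonlinearities]{Critical curve and sharp lifespan for the damped wave system with mixed nonlinearities in all space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weakly coupled system of damped wave equations with nonlinearities $(|v|^p,|u_t|^q)$. Duong, Dao and Ikeda showed that $pq=1+2/n$ is its critical curve for $n=1,2$, and conjectured the same for $n\ge3$. We prove that small data solutions are global when $pq>1+2/n$, for all $p,q>1$ if $n\le3$, and in an explicit region containing the strip $1+2/n<pq\le1+2/(n-3)$ if $n\ge4$. In every dimension we prove blow-up on the curve itself, and we obtain matching upper and lower lifespan bounds on and below it. Finally, we show that a restriction is necessary for every $n\ge4$: for $p<3/2$ and large $q$, some arbitrarily small, smooth and compactly supported data have no global Sobolev or bounded solution.
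\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is concerned with the Cauchy problem
\begin{equation}\label{main}
\begin{cases}
u_{tt}-\Delta u+u_t=|v|^p, & x\in\R^n,\ t>0,\\
v_{tt}-\Delta v+v_t=|u_t|^q, & x\in\R^n,\ t>0,\\
(u,u_t,v,v_t)(0,x)=\ep(u_0,u_1,v_0,v_1)(x), & x\in\R^n,
\end{cases}
\end{equation}
where $p,q>1$, $\ep>0$, and all functions are real-valued.

We first recall what is known for the single equation $\phi_{tt}-\Delta\phi+\phi_t=|\phi|^p$. Since the work of Matsumura \cite{Ma}, its linear part has been known to decay like the heat equation. Todorova--Yordanov \cite{TY} and Zhang \cite{Zh} showed that the Fujita exponent $1+2/n$ separates small data global existence from blow-up, and that the critical value belongs to the blow-up range. Sharp lifespan estimates were obtained in \cite{LiZ,IO,LaiZ,IS}. For the system with nonlinearities $(|v|^p,|u|^q)$ the critical curve is $(\max\{p,q\}+1)/(pq-1)=n/2$, see \cite{SW,NW}. The lifespan on that curve was studied by Chen--Dao \cite{CD}.

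Problem \eqref{main} was introduced by Duong--Dao--Ikeda \cite{DDI}, whose paper is the closest to ours. They proved global existence for $pq>1+2/n$ when $n=1,2$, and blow-up for $pq<1+2/n$ when $n\ge1$. They did not treat the case $pq=1+2/n$ or the lifespan, and they conjectured that the curve remains critical for $n\ge3$. Their proof uses the $L^m$--$L^r$ estimates of \cite{IIOW}, whose loss of derivatives grows with $n$. Later work on related problems also stops at $n=3$, and needs restrictions on the exponents there; see \cite{DD} for the single equation with $|\phi_t|^p$ and \cite{TDC} for product-type systems. We know of no global existence result for \eqref{main} with $n\ge3$.

The natural statement to aim for is that, for all $p,q>1$, small data Sobolev solutions are global precisely when $pq>1+2/n$. We prove this for $n\le3$. For $n\ge4$ we prove it in a region containing a neighbourhood of the curve, and we disprove it in its unrestricted form.

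\medskip
\noindent\textbf{Notations}
\begin{itemize}[leftmargin=*]
\item $f\lesssim g$ means $f\le Cg$ for a constant $C$. We put $[a]^+=\max\{a,0\}$, $p'=p/(p-1)$ and $\mathcal L=\partial_t^2-\Delta+\partial_t$.
\item Fix $\chi\in\mathcal C_0^\infty(\R^n)$ whose translates $\chi_k=\chi(\cdot-k)$, $k\in\mathbb Z^n$, sum to $1$. For $a\in\R$ and $1\le r\le\infty$, the Wiener amalgam space $\W^{a,r}$ has the norm
\[
\|f\|_{a,r}:=\big\|\big(\|\chi_kf\|_{H^a}\big)_{k}\big\|_{\ell^r}.
\]
These spaces increase with $r$, and $\W^{a,2}=H^a$. For $a\ge0$ we have $\W^{a,1}\subset H^a\cap L^1$. The space $\W^{a,1}$ contains every $f$ with $\langle x\rangle^\lambda f\in H^a$ for some $\lambda>n/2$.
\item We call $(\sigma,s)$ \emph{admissible} if
\begin{gather}
\sigma,s>\tfrac32,\qquad \sigma<s-(p-1)\big[\tfrac n2-s\big]^+,\qquad s-1<\sigma-(q-1)\big[\tfrac n2-\sigma\big]^+,\label{A1}\\
\sigma<p+\tfrac12,\qquad s-1<q+\tfrac12.\label{A2}
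\end{gather}
\item The data space is $\mathcal D(\sigma,s):=\W^{\sigma+1,1}\times\W^{\sigma,1}\times\W^{s,1}\times\W^{s-1,1}$. A \emph{Sobolev solution} on a time interval $I$ is a solution with
\[
u\in\mathcal C(I,\W^{\sigma+1,1})\cap\mathcal C^1(I,\W^{\sigma,1}),\qquad v\in\mathcal C(I,\W^{s,1})\cap\mathcal C^1(I,\W^{s-1,1}).
\]
Its lifespan is denoted by $T_\ep$. Weak solutions are defined in Definition \ref{weak}.
\end{itemize}

\medskip
\noindent\textbf{Main results.} In the first two theorems, constants may depend on $n,p,q,\sigma,s$ and $(u_0,u_1,v_0,v_1)$, but not on $\ep$.

\begin{theorem}[\textbf{Global existence}]\label{T1}
Let $n\ge1$, $p,q>1$ and $pq>1+2/n$. Assume that
\begin{equation}\label{H}
(pq-1)(n-1-2p)<2p\quad\text{and}\quad(pq-1)(n-3-2q)<2,
\end{equation}
which is automatic for $n\le3$. Then admissible pairs exist. For each such pair $(\sigma,s)$ and all data in $\mathcal D(\sigma,s)$, there is $\ep_0>0$ such that \eqref{main} has a unique global Sobolev solution for $0<\ep\le\ep_0$. With $\gamma:=\min\{1,\frac n2(p-1)\}$, it satisfies for $1\le r\le\infty$
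\begin{align*}
\|v(t)\|_{s,r}&\lesssim\ep(1+t)^{-\frac n2(1-\frac1r)},\\
\|u_t(t)\|_{\sigma,r}&\lesssim\ep(1+t)^{-\frac n2(1-\frac1r)-\gamma}\log(2+t).
\end{align*}
\end{theorem}

\begin{theorem}[\textbf{Blow-up and sharp lifespan}]\label{T2}
Let $n\ge1$, $p,q>1$ and $\Theta:=2-n(pq-1)\ge0$, that is, $pq\le1+2/n$.
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item Let the data lie in $(L^1)^4$ with $\int_{\R^n}(v_0+v_1)\,dx>0$, and let $0<\ep\le1$. If a weak solution exists on $[0,T)$, then
\[
T\le\begin{cases}C\ep^{-2(pq-1)/\Theta}&\text{if }pq<1+2/n,\\ \exp(C\ep^{-2/n})&\text{if }pq=1+2/n.\end{cases}
\]
\item Admissible pairs exist. For data in $\mathcal D(\sigma,s)$ and small $\ep$,
\[
T_\ep\ge\begin{cases}c\,\ep^{-2(pq-1)/\Theta}&\text{if }pq<1+2/n,\\ \exp(c\,\ep^{-2/n})&\text{if }pq=1+2/n.\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[\textbf{Blow-up above the curve for $n\ge4$}]\label{T3}
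Let $n\ge4$, and let $p,q>1$ satisfy
\begin{equation}\label{F}
(pq-1)(3-2p)>6p+2,
\end{equation}
so that $pq>1+2/n$. Put $A:=\frac{2p+1}{pq-1}$ and $B:=\frac{q+2}{pq-1}$. There are radial $v_0,v_1\in\mathcal C_0^\infty(\R^n)$ with the following property. For $u_0=u_1=0$, every $\ep>0$ and every $T>1$, problem \eqref{main} has no radial weak solution on $[0,T)$ such that, for some $C$,
\begin{equation}\label{typeI}
|u_t(t,x)|\le C|x|^{-A},\qquad|v(t,x)|\le C|x|^{-B}\qquad(0\le t<T,\ 0<|x|\le2).
\end{equation}
Moreover, it has no weak solution on $[0,T)$, radial or not, with $u_t$ and $v$ bounded, or with $(u_t,v)\in L^\infty([0,T),H^\sigma\times H^s)$ for some pair satisfying \eqref{A1}.
\end{theorem}

\begin{remark}
For $n\ge4$, condition \eqref{H} holds whenever $pq\le1+2/(n-3)$. It also holds whenever $p\ge(n-1)/2$ and $q\ge(n-3)/2$. Thus, in every dimension, $pq=1+2/n$ is the exact boundary of the global existence region along its whole length. For $n=4$, Theorems \ref{T1} and \ref{T3} show that global existence holds for all large $q$ if and only if $p\ge3/2$.
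\end{remark}

\begin{remark}
The undamped system is invariant under $(u,v)\mapsto(\lambda^{A-1}u,\lambda^Bv)(\lambda t,\lambda x)$. Hence Theorem \ref{T3} excludes even radial solutions that are singular on the axis at the scale-invariant rate. Theorem \ref{T2} does not need the assumption $\int u_1\,dx>0$ of \cite{DDI}. For $n=1,2$ our data space does not contain those of \cite{DDI}, so the novelty of Theorem \ref{T1} lies in $n\ge3$.
\end{remark}

\textbf{This paper is organized as follows:} Section \ref{S2} proves Theorem \ref{T1} and Theorem \ref{T2}(ii). Section \ref{S3} proves Theorem \ref{T2}(i) and Theorem \ref{T3}. Section \ref{S4} states what remains open, and the appendix proves the composition estimate that we use.

\section{Global existence of small data solution}\label{S2}

\subsection{Philosophy of our approach}
Let $\K(t)$ be the Fourier multiplier with symbol
\[
\widehat\K(t,\xi)=\frac{e^{\lambda_+t}-e^{\lambda_-t}}{\lambda_+-\lambda_-},\qquad\lambda_\pm=-\tfrac12\pm\sqrt{\tfrac14-|\xi|^2}.
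\]
Put $u^{\rm lin}=\ep(\K+\partial_t\K)u_0+\ep\K u_1$, and define $v^{\rm lin}$ likewise. For $w=u_t$, Duhamel's principle gives
\begin{equation}\label{duh}
v=v^{\rm lin}+\int_0^t\K(t-\tau)|w(\tau)|^q\,d\tau,\qquad w=\partial_tu^{\rm lin}+\int_0^t\partial_t\K(t-\tau)|v(\tau)|^p\,d\tau.
\end{equation}
Two observations drive the proof. First, amalgam spaces measure local regularity and spatial decay separately, a feature used for the undamped equation in \cite{KKS}. In these spaces $\K(t)$ satisfies all the $L^m$--$L^r$ estimates of the heat semigroup with no loss of derivatives. Second, the last integral in \eqref{duh} obeys a maximal regularity estimate of parabolic type. Space-time norms therefore avoid the loss of decay used in \cite{DDI}, and the size of the solution is governed by the single quantity
\[
\Lambda(T):=\int_0^T(1+t)^{-\frac n2(pq-1)}\,dt.
\]
As in \cite{DDI}, we contract in a norm weaker than the one that defines the ball.

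\subsection{Proof of Theorem \ref{T1}}

\begin{lemma}\label{Ladm}
If \eqref{H} holds, then an admissible pair exists. Condition \eqref{H} holds if $n\le3$, and also if $n\ge4$ and $pq\le1+2/(n-3)$.
\end{lemma}
\begin{proof}
For $n\le3$, take $s=2$ and $3/2<\sigma<\min\{2,p+1/2\}$. For $n\ge4$, put
\[
b_0:=\max\Big\{0,\ \frac{n-1-2p}{2p},\ \frac{n-3-2q}2\Big\}<\frac{n-3}2.
\]
Then \eqref{H} reads $pqb_0<b_0+1$, which proves the last assertion. Under \eqref{H} we also have $pb_0<(n-3)/2$. This is clear if $b_0$ is one of the first two entries, and for the third it follows from $pqb_0<b_0+1=(n-1-2q)/2$. Choose $b>b_0$ and $a>pb$ so close to $b_0$ and $pb_0$ that $qa<b+1$ and $a<(n-3)/2$. Then $(\sigma,s)=(n/2-a,n/2-b)$ is admissible.
\end{proof}

\begin{lemma}[Linear estimates]\label{Llin}
Let $a\in\R$, $1\le m\le r\le\infty$ and $j\in\{0,1,2\}$. Then
\begin{equation}\label{L1}
\|\partial_t^j\K(t)f\|_{a+1-j,r}\lesssim(1+t)^{-\frac n2(\frac1m-\frac1r)-j}\|f\|_{a,m}.
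\end{equation}
For $1<r<\infty$ we also have, uniformly in $T\in(0,\infty]$,
\begin{equation}\label{L2}
\Big\|\int_0^t\partial_t\K(t-\tau)F(\tau)\,d\tau\Big\|_{L^r((0,T),\W^{a,r})}\lesssim\|F\|_{L^r((0,T),\W^{a,r})}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\chi_{\rm L}\in\mathcal C_0^\infty(\{|\xi|<1/4\})$ equal $1$ for $|\xi|\le1/8$. Put $\K_{\rm L}=\chi_{\rm L}(D)\K$ and $\K_{\rm H}=\K-\K_{\rm L}$. Let $\widetilde\chi\in\mathcal C_0^\infty$ equal $1$ on the support of $\chi$.

\emph{Low frequencies.} For $|\xi|\le1/4$ the roots are smooth, $\lambda_-\le-1/2$ and $-2|\xi|^2\le\lambda_+\le-|\xi|^2$. Hence
\[
|\partial_\xi^\beta\partial_t^j\widehat\K_{\rm L}|\lesssim(1+t)^{|\beta|/2-j}e^{-t|\xi|^2/2}.
\]
Integrating by parts, we see that the kernel of $\partial_t^j\K_{\rm L}(t)$ and each of its $x$-derivatives are bounded, for every $N$, by a multiple of
\[
\Gamma_t(x):=(1+t)^{-\frac n2-j}\big(1+|x|/\sqrt{1+t}\big)^{-N}.
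\]
The operator $\chi_k\partial_t^j\K_{\rm L}(t)\widetilde\chi_l$ has a smooth, compactly supported kernel. Therefore
\begin{equation}\label{block}
\|\chi_k\partial_t^j\K_{\rm L}(t)\widetilde\chi_l\|_{H^a\to H^b}\lesssim\Gamma_t(k-l)\qquad\text{for all }a,b\in\R.
\end{equation}
Writing $f=\sum_l\widetilde\chi_l\chi_lf$ and using Young's inequality on $\mathbb Z^n$, we obtain \eqref{L1} for $\K_{\rm L}$.

\emph{High frequencies.} We have $|\partial_t^j\widehat\K_{\rm H}|\lesssim e^{-ct}\langle\xi\rangle^{j-1}$, so the blocks $\chi_k\partial_t^j\K_{\rm H}(t)\widetilde\chi_l:H^a\to H^{a+1-j}$ have norm $O(e^{-ct})$. If $|k-l|\ge t+C$, finite propagation speed gives $\chi_k\partial_t^j\K(t)\widetilde\chi_l=0$. By \eqref{block}, such a block of $\partial_t^j\K_{\rm H}$ has norm $O(|k-l|^{-N/2})$. Summing over $k-l$, we find that $\partial_t^j\K_{\rm H}(t):\W^{a,m}\to\W^{a+1-j,r}$ decays faster than any power of $1+t$. This proves \eqref{L1}, and also \eqref{L2} for $\K_{\rm H}$.

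\emph{Maximal regularity.} Choose $\psi\in\mathcal C_0^\infty$ with $\K_{\rm L}=\psi(D)\K_{\rm L}\psi(D)$. As in \eqref{block}, $\psi(D)$ maps $\W^{a,r}$ to $\W^{b,r}$ for all $a,b$. Since $\W^{n,r}\subset L^r\subset\W^{-n,r}$, it suffices to prove \eqref{L2} for $\K_{\rm L}$ in $L^r(\R^{1+n})$. After extending $F$ by zero, the operator is the space-time Fourier multiplier
\[
M(\omega,\xi)=\frac{i\omega\,\chi_{\rm L}(\xi)}{|\xi|^2-\omega^2+i\omega}.
\]
For $|\xi|\le1/4$ the modulus of the denominator is comparable to $|\xi|^2+|\omega|+\omega^2$. Hence $\omega^k\xi^\beta\partial_\omega^k\partial_\xi^\beta M$ is bounded for all $k,\beta$. By the Marcinkiewicz theorem \cite[Corollary 6.2.5]{Gr}, such a multiplier is bounded on $L^r$ for $1<r<\infty$.
\end{proof}

\begin{lemma}[Nonlinear estimates]\label{Lnon}
Let $1\le r\le\infty$. If $(\sigma,s)$ is admissible, then
\begin{equation}\label{N1}
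\||v|^p\|_{\sigma,r}\lesssim\|v\|_{s,pr}^p,\qquad\||w|^q\|_{s-1,r}\lesssim\|w\|_{\sigma,qr}^q.
\end{equation}
If $(\sigma,s)$ satisfies only \eqref{A1}, then $d:=s-\sigma\in(0,1)$ and
\begin{equation}\label{N2}
\begin{aligned}
\||v|^p-|\bar v|^p\|_{0,r}&\lesssim(\|v\|_{s,pr}+\|\bar v\|_{s,pr})^{p-1}\|v-\bar v\|_{d,pr},\\
\||w|^q-|\bar w|^q\|_{d-1,r}&\lesssim(\|w\|_{\sigma,qr}+\|\bar w\|_{\sigma,qr})^{q-1}\|w-\bar w\|_{0,qr}.
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
We have $\chi_k|v|^p=\chi_k|\widetilde\chi_kv|^p$ and $\|\widetilde\chi_kv\|_{H^s}\lesssim\sum_{|l-k|\le C}\|\chi_lv\|_{H^s}$. By H\"older's inequality on $\mathbb Z^n$, it is enough to prove the corresponding Sobolev estimates for functions supported in a fixed ball. For \eqref{N1} these are Proposition \ref{PA2}.

For \eqref{N2}, write $|v|^p-|\bar v|^p=g\,(v-\bar v)$ with $|g|\lesssim(|v|+|\bar v|)^{p-1}$. If $s>n/2$, then $g$ is bounded. Otherwise $n\ge4$ and $d>(p-1)(n/2-s)$, so Sobolev's embedding gives
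\[
\|g\|_{L^{n/d}}\lesssim(\|v\|_{H^s}+\|\bar v\|_{H^s})^{p-1}.
\]
In either case multiplication by $g$ maps $H^d$ to $L^2$ with the required bound. Since $1-d>(q-1)[n/2-\sigma]^+$, the corresponding factor for $|w|^q-|\bar w|^q$ maps $H^{1-d}$ to $L^2$. By duality it maps $L^2$ to $H^{d-1}$.
\end{proof}

\begin{lemma}[Uniqueness]\label{Luni}
Let $(\sigma,s)$ satisfy \eqref{A1}. There is at most one weak solution with $(u_t,v)\in L^\infty_{\rm loc}([0,T),H^\sigma\times H^s)$. There is also at most one with $u_t$ and $v$ bounded.
\end{lemma}
\begin{proof}
Weak solutions of the linear Cauchy problem are unique, so any such solution satisfies \eqref{duh}. For two solutions put $y(t)=\|(w-\bar w)(t)\|_{0,\infty}+\|(v-\bar v)(t)\|_{d,\infty}$. Then \eqref{L1} and \eqref{N2} with $m=r=\infty$ give $y(t)\lesssim\int_0^ty(\tau)\,d\tau$ on compact intervals, so $y=0$. For bounded solutions the same argument works with $d=0$.
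\end{proof}

\begin{proposition}\label{Pex}
Let $(\sigma,s)$ be admissible and let the data lie in $\mathcal D(\sigma,s)$. There are $c_0,\ep_0>0$ such that a Sobolev solution exists on $[0,T]$ whenever $0<\ep\le\ep_0$ and $\ep^{pq-1}\Lambda(T)\le c_0$.
\end{proposition}
\begin{proof}
Write $X^{a,r}=L^r((0,T),\W^{a,r})$ and $\Lambda=\Lambda(T)$. Equip
\[
\mathcal B:=\{w\in X^{\sigma,q}:\|w\|_{X^{\sigma,q}}\le\ep^{1/q}\}
\]
with the metric of $X^{0,q}$. It is complete, because it is weakly compact in the reflexive space $X^{\sigma,q}$. For $w\in\mathcal B$, let $v[w]$ be given by the first formula in \eqref{duh}. Let $\mathcal N[w]$ be the right-hand side of the second formula with $v=v[w]$.

By \eqref{N1}, $\||w|^q\|_{X^{s-1,1}}\lesssim\ep$. Estimate \eqref{L1} with $(m,r)=(1,pq)$ and Minkowski's inequality give
\[
\|v[w]\|_{X^{s,pq}}\lesssim\Lambda^{\frac1{pq}}\ep.
\]
By \eqref{L1} and $q>1$, we have $\|\partial_tu^{\rm lin}\|_{X^{\sigma,q}}\lesssim\ep$. Hence \eqref{L2} and \eqref{N1} yield
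\[
\|\mathcal N[w]\|_{X^{\sigma,q}}\lesssim\ep+\|v[w]\|_{X^{s,pq}}^p\lesssim\ep^{\frac1q}\Big(\ep^{1-\frac1q}+(\ep^{pq-1}\Lambda)^{\frac1q}\Big).
\]
The same steps with \eqref{N2} in place of \eqref{N1} give
\begin{align*}
\|v[w]-v[\bar w]\|_{X^{d,pq}}&\lesssim\Lambda^{\frac1{pq}}\ep^{1-\frac1q}\|w-\bar w\|_{X^{0,q}},\\
\|\mathcal N[w]-\mathcal N[\bar w]\|_{X^{0,q}}&\lesssim(\Lambda^{\frac1{pq}}\ep)^{p-1}\|v[w]-v[\bar w]\|_{X^{d,pq}}\lesssim(\ep^{pq-1}\Lambda)^{\frac1q}\|w-\bar w\|_{X^{0,q}}.
\end{align*}
All constants are independent of $T$. Thus $\mathcal N$ is a contraction of $\mathcal B$ for small $c_0$ and $\ep_0$.

Let $w$ be the fixed point and $v=v[w]$. By the block estimates above and dominated convergence, $\partial_t^j\K(t):\W^{a,1}\to\W^{a+1-j,1}$ is strongly continuous in $t$. Since $|w|^q\in X^{s-1,1}$, the function $v$ has the regularity of a Sobolev solution. Then $|v|^p\in L^\infty((0,T),\W^{\sigma,1})$ by \eqref{N1}. Hence $u:=u^{\rm lin}+\int_0^t\K(t-\tau)|v|^p\,d\tau$ has the required regularity too, and $u_t=w$.
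\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.}
Since $pq>1+2/n$, we have $\Lambda(\infty)<\infty$. Lemmas \ref{Ladm} and \ref{Luni} and Proposition \ref{Pex} give a unique global solution for small $\ep$. To prove the decay, consider the continuous function
\[
E(t):=\sup_{\tau\le t}\big(\|v(\tau)\|_{s,1}+(1+\tau)^{n/2}\|v(\tau)\|_{s,\infty}\big).
\]
By interpolation and \eqref{N1}, $\||v(\tau)|^p\|_{\sigma,r}\lesssim E(t)^p(1+\tau)^{-\frac n2(p-\frac1r)}$ for $\tau\le t$. In \eqref{duh}, use \eqref{L1} with $m=1$ on $[0,t/2]$ and with $m=r$ on $[t/2,t]$. This gives
\[
\|w(t)\|_{\sigma,r}\lesssim(\ep+E(t)^p)(1+t)^{-\frac n2(1-\frac1r)-\gamma}\log(2+t).
\]
Now $q\gamma+\frac n2(q-1)=\min\{q+\frac n2(q-1),\frac n2(pq-1)\}>1$. So, for some $\eta>0$,
\[
\||w(t)|^q\|_{s-1,r}\lesssim(\ep+E(t)^p)^q(1+t)^{-\frac n2(1-\frac1r)-1-\eta}.
\]
The same splitting in the formula for $v$ yields $E(t)\lesssim\ep+(\ep+E(t)^p)^q$. By continuity, $E(t)\lesssim\ep$ for small $\ep$, and both estimates follow.\qed

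\subsection{Proof of Theorem \ref{T2}(ii)}
Admissible pairs exist by Lemma \ref{Ladm}. We have $\Lambda(T)\le\frac2\Theta(1+T)^{\Theta/2}$ if $\Theta>0$. If $\Theta=0$, then $\Lambda(T)=\log(1+T)$ and $pq-1=2/n$. The claim now follows from Proposition \ref{Pex}.\qed

\section{Blow-up results}\label{S3}

\subsection{Preliminaries}
\begin{definition}\label{weak}
A pair $(u,v)$ is a weak solution of \eqref{main} on $[0,T)$ if $u=\ep u_0+\int_0^tu_t\,d\tau$, if $|u_t|^q$ and $|v|^p$ are locally integrable on $[0,T)\times\R^n$, and if for all $\phi\in\mathcal C_0^\infty([0,T)\times\R^n)$
\begin{align}
\iint|v|^p\phi+\ep\int u_1\phi(0)&=\iint\big(u_t(\phi-\phi_t)-u\Delta\phi\big),\label{W1}\\
\iint|u_t|^q\phi+\ep\int\big((v_0+v_1)\phi(0)-v_0\phi_t(0)\big)&=\iint v\,(\phi_{tt}-\Delta\phi-\phi_t).\label{W2}
\end{align}
\end{definition}
Sobolev solutions are weak solutions. Following \cite{DDI}, put $\Psi=\int_t^\infty\phi\,d\tau$ and rewrite \eqref{W1} as
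\begin{equation}\label{W3}
\iint|v|^p\phi=\iint u_t\,(\phi-\phi_t-\Delta\Psi)-\ep\int\big(u_1\phi(0)+u_0\Delta\Psi(0)\big).
\end{equation}
Let $\eta$ be smooth and nonincreasing, with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[4,\infty)$. Fix an integer $\ell\ge2\max\{p',q'\}$, and set for $R\ge1$
\[
\Phi_R=\eta(t/R^2)^\ell\,\eta(|x|^2/R^2)^\ell,\qquad Q_R=[0,R^2]\times\{|x|\le R\},\qquad\J_R=\iint|u_t|^q\Phi_R.
\]
Then $\Phi_R$ increases with $R$, equals $1$ on $Q_R$ and vanishes outside $Q_{2R}$. For $\Psi_R=\int_t^\infty\Phi_R\,d\tau$, the monotonicity of $\eta$ gives
\begin{equation}\label{test}
|(\partial_t^2-\Delta-\partial_t)\Phi_R|\lesssim R^{-2}\Phi_R^{1/p}\,\mathbf 1_{Q_{2R}\setminus Q_R},\qquad\Phi_R+|\partial_t\Phi_R|+|\Delta\Psi_R|\lesssim\Phi_R^{1/q}.
\end{equation}

\subsection{Proof of Theorem \ref{T2}(i)}
We use the test function method \cite{MP,Zh}. The iteration in the critical case is a discrete form of the differential inequality of Ikeda--Sobajima \cite{IS}; see also \cite{CD}.

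Choose $R_0\ge4$ such that $\int(v_0+v_1)\Phi_R(0)\ge c>0$ for $R\ge R_0$. Assume that $R\ge R_0$ and $64R^2<T$. By \eqref{W2}, \eqref{test} and H\"older's inequality,
\begin{equation}\label{B1}
(\J_R+\ep)^p\lesssim R^{-\Theta'}\iint_{Q_{2R}\setminus Q_R}|v|^p\Phi_R,\qquad\Theta':=2-n(p-1)>\Theta.
\end{equation}
We bound the right-hand side in two ways. First, \eqref{W3} with $\phi=\Phi_R$ gives
\[
\iint|v|^p\Phi_R\lesssim R^{\frac{n+2}{q'}}\J_R^{1/q}+\ep.
\]
Second, take $\phi=\Phi_{2R}-\Phi_{R/2}\ge0$. This function equals $1$ on $Q_{2R}\setminus Q_R$, vanishes on $Q_{R/2}$, and is independent of $x$ for $|x|\le R/2$. Hence $\phi-\phi_t-\Delta\Psi$ is uniformly bounded and vanishes outside $Q_{4R}\setminus Q_{R/2}$. Then \eqref{W3} gives
\[
\iint_{Q_{2R}\setminus Q_R}|v|^p\lesssim R^{\frac{n+2}{q'}}(\J_{4R}-\J_{R/4})^{1/q}+\ep.
\]
Insert these bounds into \eqref{B1} and raise the result to the power $q$. We have $(n+2)(q-1)-q\Theta'=-\Theta$. The error term $C\ep^qR^{-q\Theta'}$ is at most $\ep^{pq}/2$ when $R\ge R_\ep:=C_1\ep^{-(p-1)/\Theta'}$, with $C_1\ge R_0$ large. Therefore
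\begin{equation}\label{B2}
(\J_R+\ep)^{pq}\lesssim R^{-\Theta}\min\{\J_R,\ \J_{4R}-\J_{R/4}\}\qquad\text{for }R_\ep\le R<\sqrt T/8.
\end{equation}

\emph{The subcritical case.} The first bound in \eqref{B2} gives $R^\Theta\lesssim\ep^{1-pq}$. Hence $T\lesssim R_\ep^2+\ep^{-2(pq-1)/\Theta}$. This is the claim, because $(p-1)/\Theta'<(pq-1)/\Theta$.

\emph{The critical case.} Put $y_k=\J_{16^kR_\ep}+\ep$. As long as $4(16^{k+1}R_\ep)^2<T$, estimate \eqref{B2} with $R=4\cdot16^kR_\ep$ gives
\[
y_k\le C\qquad\text{and}\qquad y_{k+1}\ge y_k+c\,y_k^{pq}.
\]
Thus $y_{k+1}^{1-pq}\le y_k^{1-pq}(1+cy_k^{pq-1})^{1-pq}\le y_k^{1-pq}-c'$ with $c'>0$. Since $y_0\ge\ep$, there are at most $\ep^{1-pq}/c'$ such steps. Hence $\log T\lesssim\ep^{-2/n}+\log R_\ep\lesssim\ep^{-2/n}$.\qed

\subsection{Proof of Theorem \ref{T3}}
Zeros of the solution are known to limit the regularity for heat and Schr\"odinger equations with power nonlinearities \cite{CDW,PT}. Here we place the zeros of $v$ along an incoming light cone. The singularity of $|v|^p$ then travels along the cone and focuses on the axis. The convexity of $y\mapsto|y|^p$ prevents any cancellation on the way.

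By \eqref{F} we have $p+1/q+A<3/2$. Fix $\mu$ with
\[
p+\tfrac1q<\mu<\tfrac32-A,
\]
and put $\kappa=(p-1)B$. The identities $pB=A+1$ and $qA=B+2$ give $A-B=\kappa-1$ and $(q-1)A=3-\kappa$. Since $p<3/2$ and $A<1/2$, we also have $\kappa<1/2$.

\medskip\noindent\textbf{Step 1: the data.}
From now on $r=|x|$. Put
\[
\nu=\tfrac{n-1}2\ge\tfrac32,\qquad\rho=e^{t/2}r^\nu,\qquad c(r)=\tfrac14-\nu(\nu-1)r^{-2},\qquad\partial_\pm=\partial_t\pm\partial_r.
\]
For radial $f$ we have $\rho\mathcal Lf=(\partial_-\partial_+-c)(\rho f)$. Let $\alpha=t+r-1$ and fix an integer $N\ge q$. Let $a_1=1$, and choose smooth functions $a_j$ on $(0,\infty)$ with $-2(j+1)a_{j+1}'=a_j''+ca_j$. Then $V_*=\sum_{j=1}^Na_j(r)\alpha^j$ satisfies
\begin{equation}\label{Vstar}
(\partial_-\partial_+-c)V_*=-(a_N''+ca_N)\alpha^N.
\end{equation}
Take $\zeta\in\mathcal C_0^\infty((\frac12,\frac32))$ equal to $1$ near $r=1$, and define
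\[
v_0=\zeta r^{-\nu}V_*|_{t=0},\qquad v_1=\zeta r^{-\nu}\big(\partial_tV_*-\tfrac12V_*\big)\big|_{t=0}.
\]

Suppose that a radial weak solution satisfying \eqref{typeI} exists for some $\ep>0$ and $T>1$. Constants may now depend on this solution. Write
\[
U=\rho u,\quad V=\rho v,\quad W=\rho u_t,\quad F=\rho|v|^p,\quad G=\rho|u_t|^q.
\]
We work in the region $t+r<2$. There these functions are locally bounded for $r>0$, and
\begin{gather}
\partial_-\partial_+U=F+cU,\qquad\partial_-\partial_+V=G+cV,\label{E1}\\
\partial_-\big(\partial_+W-\tfrac12F\big)=\tfrac12\partial_+F-\tfrac12F+cW.\label{E2}
\end{gather}
Equation \eqref{E2} is obtained by applying $\partial_t-\frac12$ to the first equation in \eqref{E1}. Repeated use of d'Alembert's formula shows that $U,V\in\mathcal C^2$ for $0\le t<r$. Elsewhere, derivatives are understood in the sense of distributions and inequalities hold almost everywhere.

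\medskip\noindent\textbf{Step 2: transport along incoming rays.}
For $0<\beta<\min\{\frac12,T-1\}$, let $S_\beta=\{t\ge0,\ r>0,\ |\alpha|<\beta\}$. If $f$ is continuous near $t=0$ and $\partial_-f=g$ is locally bounded in $S_\beta$, then
\begin{equation}\label{tr}
f(t,r)=f(0,t+r)+\mathcal Tg(t,r),\qquad\mathcal Tg(t,r):=\int_0^tg(\tau,t+r-\tau)\,d\tau.
\end{equation}
If $|g|\lesssim r^a$, then $|\mathcal Tg|\lesssim r^{a+1}$ for $a<-1$, and $|\mathcal Tg|\lesssim1$ for $a>-1$. By \eqref{typeI},
\[
|W|\lesssim r^\mu,\qquad|V|\lesssim r^{\mu+\kappa-1},\qquad|v|^{p-1}\lesssim r^{-\kappa},\qquad|u_t|^{q-1}\lesssim r^{\kappa-3}.
\]
Thus $|G+cV|\lesssim r^{\mu+\kappa-3}$. Since $\mu+\kappa<2$, formula \eqref{tr} gives $|\partial_+V|\lesssim r^{\mu+\kappa-2}$. It follows that
\[
|F|\lesssim r^{\mu-1},\qquad|\partial_+F|\lesssim|v|^{p-1}\big(|\partial_+V|+|V|/r\big)\lesssim r^{\mu-2}.
\]
Since $\mu>1$, equation \eqref{E2} now shows that
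\begin{equation}\label{theta}
|\partial_+W|\lesssim r^\theta\quad\text{in }S_\beta
\end{equation}
holds with $\theta=0$.

\medskip\noindent\textbf{Step 3: a one-sided estimate.}
For $h>0$ write $f_j=f(t+jh,r+jh)$, $\delta_hf=f_1-f_0$ and $I_hf=\int_0^hf(t+\lambda,r+\lambda)\,d\lambda$. Thus $I_h\partial_+=\delta_h$. Put $Y=\rho^{1/p}v$, so that $F=|Y|^p$. By convexity,
\[
\mathcal D_h:=|Y_2|^p-2|Y_1|^p+|Y_0|^p-p|Y_1|^{p-2}Y_1\,\delta_h^2Y\ge0.
\]
We claim that if \eqref{theta} holds for some $\theta\in[0,\mu-1)$, then for $0<h<\beta/8$
\begin{equation}\label{one}
\delta_h^2W\ge\tfrac12\mathcal T\mathcal D_h-Ch^2r^{\theta-1}\quad\text{in }S_{\beta/2}\cap\{r\ge h\}.
\end{equation}

Indeed, $|\partial_+G|\lesssim|u_t|^{q-1}(|\partial_+W|+|W|/r)\lesssim r^{\theta+\kappa-3}$, and $\partial_+(cV)$ obeys the same bound. So \eqref{E1} and \eqref{tr} give $|\partial_+^2V|\lesssim r^{\theta+\kappa-2}$. Since $Y=\rho^{1/p-1}V$, we obtain
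\[
|\partial_+^2Y|\lesssim\rho^{1/p-1}r^{\theta+\kappa-2},\qquad|Y|^{p-1}\lesssim\rho^{1-1/p}r^{-\kappa}.
\]
Hence $\delta_h^2F\ge\mathcal D_h-Ch^2r^{\theta-2}$ for $r\ge h$.

Let $f=\partial_+W-\frac12F$ and $E_h=I_h\delta_hf=\delta_h^2W-\frac12I_h\delta_hF$. Apply $I_h\delta_h$ to \eqref{E2}, and use $|\partial_+(cW-\frac12F)|\lesssim r^{\theta-2}$. This gives
\[
\partial_-E_h=\tfrac12\delta_h^2F+I_h\delta_h\big(cW-\tfrac12F\big)\ge\tfrac12\mathcal D_h-Ch^2r^{\theta-2}.
\]
Since $u_0=u_1=0$, we have $f(0,\cdot)=\frac12F(0,\cdot)\in\mathcal C^1$. By \eqref{tr}, $f(t,r)=f(0,t+r)+O(t)$ near $t=0$. Hence $E_h(0,\cdot)=O(h^2)$. Finally, $|I_h\delta_hF|\lesssim h^2r^{\mu-2}\lesssim h^2r^{\theta-1}$. Applying \eqref{tr} to $E_h$ proves \eqref{one}.

\medskip\noindent\textbf{Step 4: improvement of $\theta$.}
Drop the nonnegative term in \eqref{one}, divide by $h^2$ and let $h\to0$. We find $\partial_+^2W\ge-Cr^{\theta-1}$ in $S_{\beta/2}$.

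If $|g|\le M$ and $g''\ge-K$ on $[-l,l]$, then the convexity of $g(\lambda)+K\lambda^2/2$ gives $|g'(0)|\le2M/l+Kl$ whenever $g'(0)$ exists. Apply this to $W$ on the outgoing ray through a point of $S_{\beta/4}$ with $r$ small, taking $l=\frac12r^{(\mu+1-\theta)/2}\le r/2$. We get $|\partial_+W|\lesssim r^{(\theta+\mu-1)/2}$. For $r$ bounded away from $0$ this bound already follows from \eqref{theta}.

So \eqref{theta} holds in $S_{\beta/4}$ with $\theta$ replaced by $(\theta+\mu-1)/2$. After finitely many repetitions, \eqref{theta} and \eqref{one} hold for some $\beta>0$ and some $\theta$ with
\[
p+\tfrac1q<1+\theta<\mu.
\]

\medskip\noindent\textbf{Step 5: the contradiction.}
Let $h$ be small and $\tau=h^{1/q}$. In the triangle $\{t\ge0,\ t+|r-1|\le\tau\}$ we have $|u_t|\lesssim\tau$, because $U\in\mathcal C^2$ there and $u_1=0$. The function $Z=V-\ep V_*$ has zero Cauchy data on the base of the triangle. By \eqref{Vstar} and \eqref{E1}, $(\partial_-\partial_+-c)Z=O(\tau^q)$. D'Alembert's formula then gives $Z=O(\tau^{q+2})=o(h)$.

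Consider points with $0\le t\le\tau/4$ and $|\alpha+2h|\le h/4$. Their shifts by $(jh,jh)$, $j=0,1,2$, lie in the triangle. Since $\rho(0,1)=1$ and $a_1=1$, we have $Y_j=\ep(\alpha+2jh)+o(h)$ uniformly at these points. In particular $\delta_h^2Y=o(h)$, and
\[
\mathcal D_h\ge2\ep^p\big((\tfrac74)^p-(\tfrac14)^p\big)h^p-o(h^p)\ge2\ep^ph^p.
\]
Now take the set $\{h\le r\le2h,\ |\alpha+2h|\le h/4\}$, which has positive measure. Since $\mathcal D_h\ge0$ everywhere, we have $\mathcal T\mathcal D_h\ge\frac12\ep^ph^p\tau$ on this set. Together with \eqref{one} and $|W|\lesssim r^\mu$, this gives
\[
\tfrac14\ep^ph^{p+1/q}\le Ch^{1+\theta}+Ch^\mu.
\]
This is impossible as $h\to0$, and the first assertion is proved.

\medskip\noindent\textbf{Step 6: the other classes.}
By Lemma \ref{Luni} and rotation invariance, a solution in either of the other two classes is radial. Bounded solutions satisfy \eqref{typeI}.

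For the Sobolev class, put $a=n/2-\sigma$ and $b=n/2-s$. If $b>0$, then \eqref{A1} gives $a>pb$ and $qa<b+1$. If $b\le0$, it gives $a<1/q$. In both cases $a<p/(pq-1)<A$ and $b<1/(pq-1)<B$. Hence $(u_t,v)$ is bounded in $H^{n/2-A}\times H^{n/2-B}$.

For radial $f$ and $1/2<m<n/2$, one has $|x|^{n/2-m}|f(x)|\lesssim\|f\|_{\dot H^m}$ by \cite{CO}. Since $0<A<1/2$ and $0<B<3/2$, this yields \eqref{typeI} and completes the proof.\qed

\section{Final Remarks}\label{S4}
\begin{remark}
For $n\ge4$ we have not found the exact second threshold, which lies between \eqref{H} and \eqref{F}. For example, let $n=4$ and $p<3/2$. Global existence holds for $3/2<pq<3/(3-2p)$ and fails for $pq>(4p+5)/(3-2p)$. The range in between is open.
\end{remark}
\begin{remark}
Theorem \ref{T3} covers bounded solutions, Sobolev solutions, and radial solutions of at most scale-invariant size. It does not exclude rougher weak solutions, for which we have no uniqueness result. We do not know whether these can be global.
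\end{remark}

\appendix
\section{Some tools from Harmonic Analysis}
The next estimate is a version, with an arbitrarily small loss of regularity, of results due to Bourdaud--Meyer \cite{BM} and Oswald \cite{Os} for $p=1$, and to Kateb \cite{Ka} for $p>1$. Related bounds are applied to evolution equations in \cite{PT}. We include a proof. The use of bounded $r$-variation comes from the literature on composition operators, see \cite{BMS}.

\begin{proposition}\label{PA1}
Let $p>1$ and $0<\tau<s<p+\frac12$. For real-valued $g$ on $\R$,
\[
\||g|^p\|_{H^\tau}\lesssim\|g\|_{L^\infty}^{p-1}\|g\|_{H^s}.
\]
\end{proposition}
\begin{proof}
Normalize $\|g\|_{L^\infty}=1$ and put $N=\|g\|_{H^s}$. Fix a real number $k$ with $\max\{s,p,\frac32\}<k<p+\frac12$, and an integer $M\ge k$. Let $\delta_h^M$ be the $M$-th forward difference. It suffices to prove $\|\delta_h^M|g|^p\|_{L^2}\lesssim h^sN$ for $0<h\le1$.

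Let $g=\sum_{l\ge0}g_l$ be a Littlewood--Paley decomposition. Interpolation and Bernstein's inequality give
\begin{equation}\label{bern}
\|g_l^{(i)}\|_{L^r}\lesssim2^{l(i-2s/r)}N^{2/r}\qquad(2\le r\le\infty).
\end{equation}
Put $G=\sum_{2^l\le1/h}g_l$. Then $|G|\lesssim1$ and $\||g|^p-|G|^p\|_{L^2}\lesssim h^sN$, so we may replace $g$ by $G$. Define
\[
D_i(x)=h^i\sup_{0\le y\le Mh}|G^{(i)}(x+y)|,\qquad d=h|G'|,\qquad e=\sum_{i=2}^MD_i.
\]
Then $D_i\lesssim1$ and $D_1\lesssim d+e$. For $i\ge2$ put $\gamma_i=\max\{1,k/i\}$, so that $\gamma_i\le\min\{p,M/i\}$. We claim that
\begin{equation}\label{pt}
\big|\delta_h^M|G|^p\big|\lesssim|G|^{p-k}d^k+\sum_{i=2}^MD_i^{\gamma_i},
\end{equation}
where the first term is read as $0$ when $d=0$. Note that $e^p\lesssim\sum_iD_i^{\gamma_i}$.

Let $C$ be large. If $|G(x)|\le C(d+e)$, the left-hand side of \eqref{pt} is $O((d+e)^p)$. This is $O(e^p)$ if $d\le e$, and $O(|G|^{p-k}d^k)$ if $d>e$. If $|G(x)|>C(d+e)$, then $|G|$ is comparable to $|G(x)|$ on $[x,x+Mh]$. Fa\`a di Bruno's formula then bounds the left-hand side by a multiple of
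\[
|G|^p\max_{1\le i\le M}\Big(\frac{D_i}{|G|}\Big)^{M/i}\lesssim|G|^{p-k}(d+e)^k+\sum_{i=2}^M|G|^{p-\gamma_i}D_i^{\gamma_i}.
\]
Here $|G|^{p-k}e^k\le e^p$ and $|G|^{p-\gamma_i}\lesssim1$. This proves \eqref{pt}.

Since $i\gamma_i>s$, estimate \eqref{bern} gives
\[
\|D_i\|_{L^{2\gamma_i}}\lesssim h^i\|G^{(i)}\|_{L^{2\gamma_i}}+h^{i+1}\|G^{(i+1)}\|_{L^{2\gamma_i}}\lesssim(h^sN)^{1/\gamma_i}.
\]
This handles the sum in \eqref{pt}. For the first term, let $r=2k-1>2$, and let $I$ run over the components of $\{G'\ne0\}$. On each $I$ the function $G$ is monotone, and $2p-2k>-1$. So $\int_I|G|^{2p-2k}|G'|\,dx\lesssim1$, and
\[
\int|G|^{2p-2k}|G'|^{2k}\,dx\lesssim\sum_I\sup_I|G'|^r.
\]
The function $G'$ vanishes at the endpoints of each $I$, including infinite ones. Moreover, $|f(b)-f(a)|^r\lesssim\int_a^b|f|^{r-1}|f'|\,dx$ for $a<b$. By Minkowski's inequality and \eqref{bern},
\[
\Big(\sum_I\sup_I|G'|^r\Big)^{1/r}\lesssim\sum_{2^l\le1/h}\Big(\int|g_l'|^{r-1}|g_l''|\,dx\Big)^{1/r}\lesssim(h^{2s-2k}N^2)^{1/r}.
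\]
Hence $\||G|^{p-k}d^k\|_{L^2}\lesssim h^sN$, which completes the proof.
\end{proof}

\begin{proposition}\label{PA2}
Let $p>1$, $\frac12<\tau<p+\frac12$ and $\tau<s-(p-1)[\frac n2-s]^+$. For real-valued $f$ on $\R^n$,
\[
\||f|^p\|_{H^\tau}\lesssim\|f\|_{H^s}^p.
\]
\end{proposition}
\begin{proof}
By Plancherel's theorem and symmetry, it suffices to estimate $|f|^p$ in $L^2_{x'}H^\tau_{x_1}$, where $x=(x_1,x')$. Choose $\tau'\in(\tau,p+\frac12)$ and $b>[\frac n2-s]^+$ with $\tau'+(p-1)b<s$. Proposition \ref{PA1} gives
\[
\||f|^p\|_{L^2_{x'}H^\tau_{x_1}}\lesssim\Big\|\,\|f\|_{L^\infty_{x_1}}^{p-1}\|f\|_{H^{\tau'}_{x_1}}\Big\|_{L^2_{x'}}.
\]
If $s>n/2$, the claim follows from $H^s\subset L^\infty$.

Otherwise $n\ge2$, and we may assume $b<\frac{n-1}2$. Also $(p-1)b<s-\tau'<\frac{n-1}2$. Define $r_1,r_2\in(2,\infty)$ by
\[
r_1=\frac{n-1}b,\qquad\frac{p-1}{r_1}+\frac1{r_2}=\frac12.
\]
For $2\le r<\infty$ and $a\ge0$, Minkowski's inequality and Sobolev's embedding in $x'$ give
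\[
\|f\|_{L^r_{x'}H^a_{x_1}}\lesssim\|f\|_{H^{a+(n-1)(1/2-1/r)}}.
\]
With $r=r_1$ and $a=s+b-\frac{n-1}2>\frac12$, this bounds $\|f\|_{L^{r_1}_{x'}L^\infty_{x_1}}$ by $C\|f\|_{H^s}$. With $r=r_2$ and $a=\tau'$, it bounds $\|f\|_{L^{r_2}_{x'}H^{\tau'}_{x_1}}$ by $C\|f\|_{H^s}$. H\"older's inequality in $x'$ finishes the proof.
\end{proof}

\end{document}
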